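\documentclass[12pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{Bounding saturated models\\without highness or PA degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
A Turing degree is saturated bounding if it computes the elementary diagram of a saturated model of every complete decidable theory whose types are all computable. High degrees and PA degrees have this property. We show that they are not the only ones: there is a saturated bounding degree which is hyperimmune-free and computes no diagonally non-computable function. We also show that the saturated bounding degrees have no arithmetical, or even $\Pi^1_1$, characterization.
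\end{abstract}

\section{Introduction}

Vaught's study of the countable models of a complete theory \cite{Vaught} singles out the prime, homogeneous, and saturated models. None of these can be built effectively in general, even when the theory is decidable. One measures this failure by asking which Turing degrees can build such a model for every suitable decidable theory. For two of the three kinds of model there are well-known answers. Csima, Hirschfeldt, Knight, and Soare \cite{CHKS} proved that a degree below $\mathbf{0}'$ suffices for the prime models of all complete atomic decidable theories exactly when it is not low$_2$. Csima, Harizanov, Hirschfeldt, and Soare \cite{CHHS} proved that a degree suffices for homogeneous models exactly when it is a PA degree, and that a single theory witnesses this. This paper is about saturated models. We show that the natural candidate for an answer is wrong, and that there is no answer of comparable simplicity.

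To be precise, we work in computable languages and with countable models. A model is \emph{$\mathbf{d}$-decidable} if $\mathbf{d}$ computes its elementary diagram, and \emph{type} means complete type over the empty set. A decidable model realizes only computable types, so the theories to consider are the complete decidable theories all of whose types are computable. Such a theory has a countable saturated model, but Millar \cite{Millar} showed that it need not have a decidable one.

\begin{definition}
A degree $\mathbf{d}$ is \emph{saturated bounding} if every complete decidable theory whose types are all computable has a $\mathbf{d}$-decidable saturated model.
\end{definition}

\noindent By a theorem of Morley \cite{Morley} and Millar \cite{Millar}, building a saturated model amounts to listing the types. One way to list them is to start with a sequence of sets that includes every computable set, and to correct each set as soon as it stops describing a type. Jockusch \cite{Jockusch} proved that a degree computes such a sequence if and only if it is high or PA. So the high degrees and the PA degrees are saturated bounding; for the latter see also Macintyre and Marker \cite{MM}.

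In the other direction, Harris \cite{Harris} showed that no low$_n$ c.e.\ degree is saturated bounding. An unpublished argument attributed to Montalb\'an extends this to all non-high c.e.\ degrees. To our knowledge these are the strongest earlier results; see \cite{LangeSoare,Hirschfeldt} for background. They leave open the problem of characterizing the saturated bounding degrees, and in particular the question whether every such degree is high or PA.

Our main result answers this question negatively. Recall that a degree is \emph{hyperimmune-free} if each function it computes is bounded by a computable function.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is an arithmetical saturated bounding degree $\mathbf{d}$ such that
\begin{enumerate}
\item $\mathbf{d}$ is hyperimmune-free, and
\item if a $\Pi^0_1$ subset of $\omega^\omega$ has no computable element, then it has no $\mathbf{d}$-computable element.
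\end{enumerate}
\end{restatable}

\noindent By (1), $\mathbf{d}$ is not high, since a high degree computes a function dominating all computable functions. By (2), $\mathbf{d}$ computes no diagonally non-computable function, and so it is not a PA degree.

The proof, in Section \ref{sec:main}, has a step resembling an argument of Harrison-Trainor and Tan \cite{HTT}. In their characterization of relatively decidable theories, a forcing argument produces countable disjunctions of existential formulas. They then move to a recursively saturated model. If such a disjunction were not equivalent to a finite part of itself, that model would realize a type witnessing the failure. The finite disjunctions so obtained can be used uniformly in other models. Here we force to add lists of types, and the countable disjunction says that some way of continuing the lists makes a given computation converge. If no finite part of the disjunction suffices, the failure is again witnessed by a tuple of types. Because \emph{every} type is computable, that tuple can be written into a forcing condition, and the computation then diverges. Otherwise all of the disjunctions are finite, and we can make the Turing functional total. The surrounding fusion argument is a version of the perfect-tree forcing of Spector \cite{Spector} and of Miller and Martin \cite{MillerMartin}.

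One might now look for a different characterization. The definition of saturated bounding quantifies over the theories all of whose types are computable, and this is a $\Pi^1_1$ condition on a theory. So the definition is $\Sigma^1_1$. In contrast, being high, PA, or non-low$_2$ is an arithmetical property of a set. We show that no simplification of this sort is possible.

\begin{restatable}{theorem}{secondtheorem}\label{thm:second}
The class of sets $X \subseteq \omega$ of saturated bounding degree is $\Sigma^1_1$ but not $\Pi^1_1$.
\end{restatable}

\noindent The pointclasses here are lightface; being a countable intersection of arithmetical classes, the class is Borel. One consequence is that, unlike the homogeneous case, no single theory is hardest. Indeed, for one decidable theory with all types computable, listing its types is an arithmetical property of the oracle. The use of well-foundedness to exclude a simple characterization also appears in \cite{HTT}. In our setting it rests on a hierarchy of Cantor--Bendixson ranks.

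\begin{restatable}{theorem}{ranktheorem}\label{thm:rank}
Let $\alpha$ be a computable ordinal. There is a degree $\mathbf{d}$ which is not saturated bounding, such that every complete decidable theory whose types are all computable and of Cantor--Bendixson rank at most $\alpha$ has a $\mathbf{d}$-decidable saturated model.
\end{restatable}

\noindent Section \ref{sec:evasive} constructs the trees of types that $\mathbf{d}$ will fail to list. Theorems \ref{thm:rank} and \ref{thm:second} are proved in Section \ref{sec:rank}.

We leave one natural restriction of the problem open.

\begin{question}
Is every saturated bounding degree below $\mathbf{0}'$ either high or PA?
\end{question}

\noindent Our construction does not address this, because no nonzero degree below $\mathbf{0}'$ is hyperimmune-free \cite{MillerMartin}.

\section{Theories of arbitrary rank}\label{sec:main}

We first translate the problem into one about trees. Throughout, a \emph{tree} is a nonempty computable set $S \subseteq 2^{<\omega}$ which is closed under initial segments and has no leaves. We write $[S]$ for its set of paths. The leftmost path through a node of $S$ is computable, uniformly in the node.

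\begin{definition}
A tree is \emph{PAC} if its paths are all computable. A set $X$ \emph{lists} a tree $S$ if there is a uniformly $X$-computable sequence of paths of $S$ in which every computable path of $S$ occurs.
\end{definition}

We use the following theorem in its relativized form.

\begin{theorem}[Morley \cite{Morley}, Millar \cite{Millar}]\label{thm:MM}
A complete decidable theory $T$ has an $X$-decidable saturated model if and only if there is a uniformly $X$-computable sequence whose terms are exactly the types of $T$.
\end{theorem}

The next lemma is standard. Rank means Cantor--Bendixson rank.

\begin{lemma}\label{lem:translate}
\leavevmode
\begin{enumerate}
\item Let $T$ be a complete decidable theory whose types are all computable. There is a PAC tree $S$ such that, if $X$ lists $S$, then $T$ has an $X$-decidable saturated model. If all types of $T$ have rank at most $\alpha$, then all paths of $S$ have rank at most $\alpha+1$.
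\item Let $S$ be a PAC tree. There is a complete decidable theory $T$ whose types are all computable such that, if $T$ has an $X$-decidable saturated model, then $X$ lists $S$.
\end{enumerate}
In particular, $X$ has saturated bounding degree if and only if it lists every PAC tree.
\end{lemma}

\begin{proof}
For (1), enumerate the formulas in the variables $x_0,\ldots,x_n$. Let $S_n$ be the tree of those assignments of truth values to initial segments of this enumeration which are consistent with $T$. Then $[S_n]$ is the space of $(n+1)$-types. Put
\[ S = \{0^n : n \in \omega\} \cup \{0^n1\sigma : n \in \omega,\ \sigma \in S_n\}. \]
This is a PAC tree. Its only path not coming from a type is $0^\omega$, which gives the bound on ranks. Suppose that $(P_j)$ is an $X$-computable list of its paths. To the pair $(j,n)$ assign the path $Q$ of $S_n$ if $P_j = 0^n1Q$, and the leftmost path of $S_n$ if $P_j$ does not begin with $0^n1$. This lists the types of $T$, and Theorem \ref{thm:MM} applies.

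For (2), take unary predicates $R_0,R_1,\ldots$. For a binary string $\sigma$, let $\theta_\sigma(x)$ say that for each $i<|\sigma|$, $R_i(x)$ holds if and only if $\sigma(i)=1$. Let $T$ say that $\theta_\sigma$ has infinitely many solutions if $\sigma \in S$, and none otherwise. This theory is complete and decidable and eliminates quantifiers. A type is determined by the equalities among its variables together with one path of $S$ for each variable, so all types are computable. The elements of an $X$-decidable saturated model give an $X$-computable list of $[S]$.
\end{proof}

To obtain an arithmetical degree we work with an arithmetically definable class of trees that contains the PAC trees.

\begin{definition}
A tree $S$ is \emph{tame} if every nonempty $\Pi^0_1$ subclass of $[S]$ has a computable element.
\end{definition}

Given a uniformly computable sequence of trees $S_0,S_1,\ldots$, write
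\[ \Omega = \prod_{k \in \omega} [S_k] \qquad\text{and}\qquad \Omega_n = \prod_{k<n} [S_k]. \]
A \emph{box} in one of these spaces is obtained by requiring, for finitely many $k$, that the $k$th coordinate extend a given node of $S_k$. The $\Sigma^0_1$ sets are the unions of c.e.\ families of boxes. These spaces are effectively compact, so we have the following standard facts.
\begin{itemize}
\item A finite subcover of a c.e.\ cover by boxes can be found by search.
\item Images of $\Pi^0_1$ classes under projections, and under total computable maps into $2^\omega$, are uniformly $\Pi^0_1$.
\item If $F \colon \Omega \to 2^\omega$ is a computable injection, then $F(x)$ computes $x$.
\item The outputs of a functional which is total on $\Omega$ have a common computable bound.
\end{itemize}

\begin{definition}
A set $U \subseteq \Omega$ is \emph{thick} if, for every $n$, every computable tuple $\bar a \in \Omega_n$ extends to an element of $U$.
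\end{definition}

The following lemma is the step that resembles the argument in \cite{HTT}. Its hypothesis gives each computable tuple its own witness, and its conclusion gives finitely many witnesses that serve all tuples.

\begin{lemma}\label{lem:finite}
Suppose that each $S_k$ is tame. Given $n$ and an index for a thick $\Sigma^0_1$ set $U \subseteq \Omega$, we can effectively find $m \geq n$ and a computable map $H \colon \Omega_n \to \Omega_m$ such that, for all $\bar a \in \Omega_n$, the tuple $H(\bar a)$ extends $\bar a$ and every element of $\Omega$ extending $H(\bar a)$ lies in $U$.
\end{lemma}

\begin{proof}
First, every nonempty $\Pi^0_1$ subclass of $\Omega_n$ has a computable element. Indeed, its projection to $[S_0]$ is a nonempty $\Pi^0_1$ class, and so contains a computable path. The section over that path is a nonempty $\Pi^0_1$ class in the remaining coordinates, and we continue inductively.

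Write $U = \bigcup_i D_i$ for a computable sequence of boxes $D_i$. Since the trees have no leaves, the projection of $D_i$ to $\Omega_n$ is the box $D_i'$ obtained by dropping the requirements on coordinates $k \geq n$. The class $\Omega_n \setminus \bigcup_i D_i'$ is $\Pi^0_1$, and it has no computable element because $U$ is thick. So it is empty, and we can find $r$ such that
\[ \Omega_n = D_0' \cup \cdots \cup D_r'. \]
Choose $m \geq n$ so that $D_0,\ldots,D_r$ constrain only coordinates below $m$. Given $\bar a$, find the least $i \leq r$ with $\bar a \in D_i'$. Define $H(\bar a)$ by filling each coordinate $k$ with $n \leq k<m$ with the leftmost path of $S_k$ permitted by $D_i$. Every extension of $H(\bar a)$ lies in $D_i$.
\end{proof}

We now define the forcing. Let $B$ be the tree whose two paths are $0^\omega$ and $10^\omega$; a path of $B$ stores one bit. Fix a family $\cF$ of tame trees with $B \in \cF$.

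\begin{definition}
A \emph{condition} is a pair $p = ((S_k)_{k \in \omega},F)$ such that
\begin{enumerate}
\item $(S_k)$ is a uniformly computable sequence of trees from $\cF$;
\item only finitely many trees occur in this sequence, each occurs infinitely often, and $B$ is one of them; and
\item $F \colon \Omega \to 2^\omega$ is a computable injection.
\end{enumerate}
Let $[p] = F(\Omega)$. For $X \in [p]$, the entries of $F^{-1}(X)$ are the \emph{coordinates of $X$ in $p$}. The $k$th one is an \emph{$S$-coordinate} if $S_k = S$.
\end{definition}

\noindent The set $[p]$ is a nonempty $\Pi^0_1$ class, and each $X \in [p]$ uniformly computes its coordinates in $p$. By (2), the set $\{k : S_k = S\}$ is computable for each $S$. We strengthen conditions in two ways.

\begin{description}
\item[Thinning.] Let $k_0<k_1<\cdots$ be a computable sequence such that each tree of $p$ occurs infinitely often among the $S_{k_j}$. Let $G \colon \prod_j [S_{k_j}] \to \Omega$ be a computable map with $G(y)_{k_j} = y_j$ for all $j$. Then $((S_{k_j})_j, F \circ G)$ is a condition, called a \emph{thinning} of $p$. A thinning of a thinning of $p$ is a thinning of $p$. As a special case we can \emph{fix} a computable tuple $\bar a \in \Omega_n$, by taking $k_j = n+j$ and $G(y) = \bar a \cat y$.

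\item[Adjoining a tree.] Let $S \in \cF$ be a tree not occurring in $p$. Computably partition $\{k : S_k = B\}$ into infinite sets $J,J_0,J_1,\ldots$. The new condition keeps the coordinates of $p$ outside $\bigcup_i J_i$ and has one new $S$-coordinate for each $i$, all arranged in a computable order. Its map is $F \circ G$, where $G$ copies the kept coordinates and stores the $t$th bit of the $i$th new path in the $t$th coordinate belonging to $J_i$.
\end{description}

\noindent If $q$ is obtained from $p$ by finitely many of these operations, then $[q] \subseteq [p]$, and the following holds by induction.
\begin{itemize}
\item[($*$)] If $S$ occurs in $p$, then $S$ occurs in $q$, and each $S$-coordinate of $q$ agrees throughout $[q]$ with one particular $S$-coordinate of $p$.
\end{itemize}

\begin{lemma}\label{lem:fusion}
Let $p = ((S_k),F)$ be a condition, and let $U_0,U_1,\ldots$ be uniformly $\Sigma^0_1$ thick subsets of $\Omega$. Then $p$ has a thinning $q$ with $[q] \subseteq F(\bigcap_j U_j)$.
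\end{lemma}

\begin{proof}
Let $R_0,\ldots,R_{d-1}$ be the trees occurring in $p$. We recursively define numbers $n_j$ and $k_j$ and computable maps
\[ G_j \colon \prod_{i<j} [S_{k_i}] \to \Omega_{n_j}. \]
Start with $n_0 = 0$ and the trivial map $G_0$. Given $n_j$ and $G_j$, apply Lemma \ref{lem:finite} to $n_j$ and $U_j$ to obtain $m$ and $H$. Let $k_j$ be the least $k \geq m$ with $S_k = R_{j \bmod d}$, and put $n_{j+1} = k_j+1$. The tuple $G_{j+1}(y_0,\ldots,y_j)$ consists of $H(G_j(y_0,\ldots,y_{j-1}))$, followed by the leftmost paths of the trees $S_k$ for $m \leq k<k_j$, followed by $y_j$.

This recursion is effective, and each $G_{j+1}(y_0,\ldots,y_j)$ extends $G_j(y_0,\ldots,y_{j-1})$. So the $G_j$ combine into a computable map $G$ with $G(y)_{k_j} = y_j$. Each $R_i$ occurs infinitely often among the $S_{k_j}$, so $G$ defines a thinning. By the choice of $H$ at step $j$, the range of $G$ lies in $U_j$.
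\end{proof}

\begin{lemma}\label{lem:total}
Let $p$ be a condition and $\Phi$ a Turing functional. Then $p$ has a thinning $q$ such that either $\Phi^X$ is total for all $X \in [q]$, or there is $j$ such that $\Phi^X(j)$ diverges for all $X \in [q]$.
\end{lemma}

\begin{proof}
Let $U_j = \{x \in \Omega : \Phi^{F(x)}(j) \text{ converges}\}$. These sets are uniformly $\Sigma^0_1$. If they are all thick, apply Lemma \ref{lem:fusion}. Otherwise there are $j$ and a computable tuple $\bar a$ with no extension in $U_j$, and we fix $\bar a$.
\end{proof}

Call a class $\cD \subseteq 2^\omega$ \emph{attainable} if every condition has a thinning $q$ with $[q] \subseteq \cD$. This notion depends on $\cF$.

\begin{lemma}\label{lem:generic}
If $\cD_0,\cD_1,\ldots$ are attainable, then some $X \in \bigcap_i \cD_i$ lists every tree in $\cF$.
\end{lemma}

\begin{proof}
Let $p_0$ be the condition in which every tree is $B$ and $F$ reads off the stored bits. We build $p_0,p_1,\ldots$, each obtained from the previous one by thinning or by adjoining a tree, so as to perform the following countably many tasks.
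\begin{enumerate}
\item For each $i$, thin to a condition $q$ with $[q] \subseteq \cD_i$.
\item For each $S \in \cF$ and each computable $P \in [S]$, adjoin $S$ if it does not yet occur. Then fix a computable tuple which has $P$ in an $S$-coordinate.
\end{enumerate}
By compactness there is $X \in \bigcap_s [p_s]$, and $X$ lies in each $\cD_i$.

Given $S \in \cF$, let $p$ be the first condition of the sequence in which $S$ occurs. The $S$-coordinates of $X$ in $p$ form a uniformly $X$-computable sequence of paths of $S$. Let $P$ be a computable path of $S$. The task for $S$ and $P$ made $P$ an $S$-coordinate of $X$ in $p$ or in some later condition. By ($*$), $P$ is an $S$-coordinate of $X$ in $p$. So $X$ lists $S$.
\end{proof}

\maintheorem*

\begin{proof}
Let $\cF$ be the family of all tame trees. Let $\Phi$ be a Turing functional, and let $\cP \subseteq \omega^\omega$ be a possibly empty $\Pi^0_1$ class with no computable element. Define $\cD_{\Phi,\cP}$ to be the class of those $X$ such that either $\Phi^X$ is not total, or $\Phi^X$ is bounded by a computable function and does not belong to $\cP$.

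We check that $\cD_{\Phi,\cP}$ is attainable. By Lemma \ref{lem:total} we need only consider a condition $p = ((S_k),F)$ such that $\Phi^X$ is total for all $X \in [p]$. By effective compactness, one computable function bounds all of these $\Phi^X$. Let $\ell \in \Omega$ be the point whose coordinates are the leftmost paths. The function $\Phi^{F(\ell)}$ is computable, so it is not in $\cP$. Since $\cP$ is closed and $x \mapsto \Phi^{F(x)}$ is continuous, there is $n$ such that $\Phi^{F(x)} \notin \cP$ whenever $x$ agrees with $\ell$ in its first $n$ coordinates. Fixing those coordinates gives the required thinning.

By Lemma \ref{lem:generic}, some $X$ lies in all of the classes $\cD_{\Phi,\cP}$ and lists every tame tree. Its degree satisfies (1) and (2). Every PAC tree is tame, so this degree is saturated bounding by Lemma \ref{lem:translate}.

It remains to make $X$ arithmetical. The index sets of tame trees, of their computable paths, and of $\Pi^0_1$ classes without computable elements are arithmetical. So the tasks in Lemma \ref{lem:generic} can be enumerated arithmetically. Conditions, and the operations on them, are given by indices. For $\cD_{\Phi,\cP}$ we seek a thinning $q$ such that either some $\Phi^X(j)$ diverges throughout $[q]$, or $\Phi$ is total on $[q]$ and its outputs share an initial segment outside the computable tree defining $\cP$. By compactness these statements are arithmetical, with a bound on their complexity that does not depend on the task. The same is true for the tasks of the second kind. Taking the least suitable index at each step, we obtain a sequence $(p_s)$ computable from $\emptyset^{(n)}$ for some $n$. The leftmost element of $\bigcap_s [p_s]$ is then computable from $\emptyset^{(n+1)}$.
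\end{proof}

\section{Evasive trees}\label{sec:evasive}

Millar's theory with no decidable saturated model comes from a tree with a path that escapes any given computable list of paths \cite{Millar}. We will need a tree with a path that escapes any given computable list of closed sets of small rank.

Let $K$ be a nonempty countable compact metrizable space. Write $K^{(\gamma)}$ for its $\gamma$th Cantor--Bendixson derivative. The rank of $x \in K$ is the largest $\gamma$ with $x \in K^{(\gamma)}$. Equivalently, it is the least $\gamma$ such that all other points in some neighborhood of $x$ have rank below $\gamma$. Let $\rk K$ be the largest rank of a point of $K$. The rank of a PAC tree $S$ is $\rk [S]$. We record three classical facts, in which $\oplus$ is the natural sum of ordinals.

\begin{lemma}\label{lem:ranks}
Let $K$ and $L$ be nonempty countable compact metrizable spaces.
\begin{enumerate}
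\item If $K$ is a subspace of $L$, then $\rk K \leq \rk L$.
\item $\rk (K \times L) \leq \rk K \oplus \rk L$.
\item If $f \colon K \to L$ is continuous and onto, then $\rk L \leq \rk K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induction gives $K^{(\gamma)} \subseteq L^{(\gamma)}$. For (2), at any point near $(x,y)$ other than $(x,y)$ itself, neither coordinate has larger rank and at least one has smaller rank. By induction, the rank of $(x,y)$ is at most the natural sum of the ranks of $x$ and $y$.

For (3), we show that $L^{(\gamma)} \subseteq f(K^{(\gamma)})$. If $y$ is a limit of distinct points of $L^{(\gamma)}$, choose preimages of these points in $K^{(\gamma)}$. Any accumulation point of the preimages lies in $K^{(\gamma+1)}$ and maps to $y$. At a limit ordinal $\gamma$, the nonempty compact sets $f^{-1}(y) \cap K^{(\delta)}$ for $\delta<\gamma$ are nested, and so have a common point.
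\end{proof}

\begin{lemma}\label{lem:W}
For each computable ordinal $\beta$ there is a tree $W$ of rank at least $\beta$ whose paths are all eventually $0$.
\end{lemma}

\begin{proof}
Let $\prec$ be a computable well-order of type $\beta+1$, and write $|a|$ for the position of $a$ in it. Let $W$ consist of the initial segments of the sequences
\[ 0^{\langle a_1,b_1\rangle}\,1\,0^{\langle a_2,b_2\rangle}\,1 \cdots 0^{\langle a_r,b_r\rangle}\,1\,0^\omega, \]
where $r \geq 0$, $a_1 \succ a_2 \succ \cdots \succ a_r$, and $b_1,\ldots,b_r \in \omega$. This is a tree. Since $\prec$ is well-founded, these sequences are its only paths.

For $r \geq 1$ the displayed path has rank at least $|a_r|$, by induction on $|a_r|$. Indeed, for each $a \prec a_r$ it is the limit, as $b \to \infty$, of the paths with one further block $0^{\langle a,b\rangle}1$, and these have rank at least $|a|$. Taking $|a_1| = \beta$ gives the lemma.
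\end{proof}

\begin{lemma}\label{lem:evasive}
For each computable ordinal $\beta$ there is a PAC tree $V$ with the following property. If $C_0,C_1,\ldots$ are uniformly $\Pi^0_1$ subclasses of $2^\omega$, each nonempty, countable, and of rank below $\beta$, then some path of $V$ lies in no $C_r$.
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{lem:W}. Let $E_{i,r}$ be uniformly c.e.\ sets of strings such that every uniformly c.e.\ sequence of sets of strings is $(E_{i,r})_{r \in \omega}$ for some $i$. Let $C_{i,r}$ be the class of elements of $2^\omega$ with no initial segment in $E_{i,r}$.

For each $i$ we build a tree $V_i$, one level at a time. The construction passes through rounds, and round $r$ has a \emph{root} $\rho_r$. We start in round $0$, with $\rho_0 = 0^i1$ and with the initial segments of $\rho_0$ in $V_i$. At stage $t \geq i+1$ the strings of length $t$ in $V_i$ have been determined. Suppose that we are in round $r$. We do the following.
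\begin{enumerate}
\item Check whether $t>|\rho_r|$ and some $\sigma \in V_i$ of length $t$ extends $\rho_r$ and has an initial segment enumerated into $E_{i,r}$ by stage $t$. If so, let $\rho_{r+1}$ be the least such $\sigma$ and begin round $r+1$.
\item Let $\rho$ be the root of the round we are now in. Put into $V_i$ the strings of length $t+1$ in $\rho \cat W$. Also put in $\tau 0$ for each $\tau \in V_i$ of length $t$ which does not extend $\rho$.
\end{enumerate}
This defines a computable tree without leaves, uniformly in $i$.

The roots form an increasing chain, and a path of $V_i$ which fails to extend some root is eventually $0$. If there is a last round $r$, the remaining paths are those in $\rho_r \cat [W]$, which are also eventually $0$. If there is no last round, the only remaining path is $\bigcup_r \rho_r$, which is computable. So each $V_i$ is PAC. The union $V = \bigcup_i V_i$ is a tree with just one further path, $0^\omega$, so it too is PAC.

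Given $(C_r)$ as in the statement, choose $i$ with $C_r = C_{i,r}$ for all $r$. Suppose that round $r$ in the construction of $V_i$ never ends. Then $\rho_r \cat W \subseteq V_i$. No element of $\rho_r \cat [W]$ has an initial segment in $E_{i,r}$, since otherwise step (1) would apply at a sufficiently large stage. Hence $\rho_r \cat [W] \subseteq C_r$, and Lemma \ref{lem:ranks} gives $\rk C_r \geq \beta$, a contradiction. So every round ends. The path $\bigcup_r \rho_r$ has an initial segment in each $E_{i,r}$, and thus lies in no $C_r$.
\end{proof}

\section{Theories of bounded rank}\label{sec:rank}

We now restrict the forcing of Section \ref{sec:main} to trees of bounded rank. Finitely many coordinates can then produce only a closed set of small rank, and Lemma \ref{lem:evasive} supplies a path which avoids all such sets.

\begin{lemma}\label{lem:hierarchy}
For each computable ordinal $\alpha$ there are a set $X$ and a PAC tree $V$ such that $X$ lists every PAC tree of rank at most $\alpha$, but does not list $V$.
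\end{lemma}

\begin{proof}
Let $\cF$ be the family of PAC trees of rank at most $\alpha$. Put $\beta = \omega^{\alpha+1}$. This is a computable ordinal which exceeds every finite natural sum of copies of $\alpha$. Let $V$ be given by Lemma \ref{lem:evasive} for $\beta$.

When $\Phi^X$ is total, regard it as a sequence of elements $\Phi^X_j$ of $2^\omega$, where
\[ \Phi^X_j(t) = \min\{1,\Phi^X(\langle j,t\rangle)\}. \]
Let $\cD_\Phi$ be the class of those $X$ such that either $\Phi^X$ is not total, or some path of $V$ differs from every $\Phi^X_j$. All paths of $V$ are computable, so a set lying in every $\cD_\Phi$ does not list $V$. By Lemma \ref{lem:generic}, it is enough to prove that each $\cD_\Phi$ is attainable.

By Lemma \ref{lem:total} we need only consider a condition $p = ((S_k),F)$ such that $\Phi^X$ is total for all $X \in [p]$. For $\bar a \in \Omega_n$, let $\bar a^* \in \Omega$ be the extension of $\bar a$ whose remaining coordinates are leftmost paths. Define
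\[ C_{j,n} = \left\{ \Phi_j^{F(\bar a^*)} : \bar a \in \Omega_n \right\}. \]
These classes are images of the spaces $\Omega_n$ under uniformly computable total maps, so they are uniformly $\Pi^0_1$. They are nonempty and countable. By Lemma \ref{lem:ranks}, the rank of $C_{j,n}$ is at most the natural sum of $n$ copies of $\alpha$, which is below $\beta$. So there is a path $P$ of $V$ which lies in no $C_{j,n}$.

Since $P$ is computable, the sets
\[ U_j = \left\{ x \in \Omega : \Phi_j^{F(x)} \neq P \right\} \]
are uniformly $\Sigma^0_1$. They are thick, because $\bar a^* \in U_j$ for every tuple $\bar a$. Lemma \ref{lem:fusion} now gives a thinning $q$ such that $\Phi_j^X \neq P$ for all $X \in [q]$ and all $j$. Thus $[q] \subseteq \cD_\Phi$.
\end{proof}

\ranktheorem*

\begin{proof}
Apply Lemma \ref{lem:hierarchy} to $\alpha+1$, and let $\mathbf{d}$ be the degree of the resulting set $X$. Lemma \ref{lem:translate}(1) gives the required saturated models. Lemma \ref{lem:translate}(2), applied to $V$, shows that $\mathbf{d}$ is not saturated bounding.
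\end{proof}

For the last proof we need two classical results of effective descriptive set theory \cite{Sacks}. The first is Kreisel's uniformization theorem: every $\Pi^1_1$ relation $R \subseteq 2^\omega \times \omega$ contains a $\Pi^1_1$ relation which is the graph of a function with the same domain as $R$. The second is that the set of indices of computable well-orders is not $\Sigma^1_1$.

\secondtheorem*

\begin{proof}
Let $I$ be the set of indices of PAC trees, and write $S^e$ for the tree with index $e$. The set $I$ is $\Pi^1_1$. The statement that $X$ lists $S^e$ is arithmetical in $X$ and $e$, since it quantifies only over indices of lists and of computable paths. By Lemma \ref{lem:translate}, $X$ has saturated bounding degree if and only if
\[ \forall e \; (e \in I \longrightarrow X \text{ lists } S^e). \]
This is a $\Sigma^1_1$ condition.

Suppose that it is also $\Pi^1_1$, so that the class $N$ of sets which fail it is $\Sigma^1_1$. The relation
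\[ R(X,e) \quad\Longleftrightarrow\quad e \in I \text{ and } X \text{ does not list } S^e \]
is $\Pi^1_1$ and has domain $N$. Let $R^*$ be a $\Pi^1_1$ uniformization of $R$, and put
\[ I_0 = \{ e : \exists X \in N \;\; \forall e' \neq e \;\; \neg R^*(X,e') \}. \]
This set is $\Sigma^1_1$, and it is the range of the function whose graph is $R^*$. So $I_0 \subseteq I$, and every $X \in N$ fails to list $S^e$ for some $e \in I_0$.

\begin{claim}
There is a computable ordinal $\alpha$ such that $S^e$ has rank at most $\alpha$ for all $e \in I_0$.
\end{claim}

\begin{proof}
Suppose not. We show that a computable linear order $L$ is a well-order if and only if the following holds.
\begin{itemize}
\item[($\dagger$)] There are $e \in I_0$ and nonempty sets $A_a$ of computable paths of $S^e$, for $a \in L$, such that whenever $a <_L b$, every element of $A_b$ is a limit point of $A_a$.
\end{itemize}
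If $L$ is a well-order, choose $e \in I_0$ so that the rank of $S^e$ is at least the order type of $L$. Then take $A_a = [S^e]^{(|a|)}$, where $|a|$ is the position of $a$ in $L$.

Conversely, assume ($\dagger$), and let $\mu(a)$ be the least rank in $[S^e]$ of an element of $A_a$. Suppose that $a <_L b$, and let $x \in A_b$ have rank $\mu(b)$. All other points near $x$ have smaller rank, and some of them lie in $A_a$. So $\mu(a)<\mu(b)$. Thus $L$ embeds in the ordinals.

The family $(A_a)$ can be coded by a single set of pairs, using indices for the paths, and the requirements on it are arithmetical in the code. So ($\dagger$) is a $\Sigma^1_1$ definition of the computable well-orders, which is impossible.
\end{proof}

Take $X$ from Lemma \ref{lem:hierarchy} for this $\alpha$. Then $X$ fails to list some PAC tree, so $X \in N$. But $X$ lists $S^e$ for every $e \in I_0$. This contradicts the choice of $I_0$.
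\end{proof}

\end{document}
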